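\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Fc}{\mathcal{F}}
\newcommand{\face}{\trianglelefteq}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\title{Sparsifying Cellular Sheaves with Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the sparsification theorem of
Hansen and Ghrist for cellular sheaves and cosheaves. The proof follows a single
number, a product of two determinants, which can always be increased by a fixed
factor at the price of one cell. It uses a first derivative, an averaging
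argument, and the inequality $\prod_j(1+x_j)\geq 1+\sum_j x_j$. For a Laplacian
of size $n$ and relative error $\epsilon$, it retains at most
$\lceil 6n/\epsilon^2\rceil$ top-dimensional cells, where the original theorem
allows $O(\epsilon^{-2}n\log n)$. The same argument proves the known linear
bound for sums of positive semidefinite matrices of arbitrary rank.
\end{abstract}

% =====================================================================
\section{Introduction}\label{sec:intro}
% =====================================================================

A graph may have far more edges than its Laplacian needs. After a suitable
reweighting, a small subset of the edges reproduces the energy of every function
on the vertices up to a small relative error. This is \emph{spectral
sparsification}, and it lets one study a dense network through a sparse one.

The phenomenon is not confined to graphs. A cellular sheaf places vector spaces
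on the cells of a complex and linear maps on their incidences, and it too has
Laplacians. Hansen and Ghrist~\cite{HG19} set out a spectral theory for these
operators. The principal theorem of their paper, and the subject of this one,
concerns sparsification~\cite[\S6.1]{HG19}: if the $(d-1)$-chains of a cosheaf
on a $d$-dimensional complex form a space of dimension $n$, then
$O(\epsilon^{-2}n\log n)$ rescaled $d$-cells suffice to approximate its
up-Laplacian in degree $d-1$ within a factor $1\pm\epsilon$.

The difficulty in this theorem lies in linear algebra. Each $d$-cell contributes
a positive semidefinite matrix to the Laplacian, and one must approximate the sum
using few of its terms. Existing proofs do so through matrix concentration,
through estimates on perturbed resolvents, or through repeated partial coloring.

Our aim is to show that none of these is needed. We keep the spectrum of a
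partial sum between two barriers and multiply together the distances from all
the eigenvalues to both barriers. Once the barriers are placed so as to maximize
this product, some cell increases it by a fixed factor. A large product forces
the barriers to have traveled far, and by then their ratio is close to one.

In \S\ref{sec:prelim} we fix notation, prove the one inequality we need, and
review earlier proofs. Section~\ref{sec:sparse} proves the theorem, first for
matrices and then for cosheaves. Two questions are left for
\S\ref{sec:questions}. No proof below relies on a cited result, and only
elementary linear algebra and one-variable calculus are assumed.

% =====================================================================
\section{Preliminaries}\label{sec:prelim}
% =====================================================================

As in~\cite{HG19}, complexes are finite, and vector spaces are
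finite-dimensional over $\mathbb R$ or $\mathbb C$. For self-adjoint $A$ and
$B$, we write $A\preceq B$ when $B-A$ is positive semidefinite and $A\prec B$
when it is positive definite.

% ---------------------------------------------------------------------
\subsection{Cosheaves and Their Laplacians}\label{sec:cosheaves}
% ---------------------------------------------------------------------

Let $X$ be a regular cell complex of dimension $d\geq1$, with face relation
$\face$ and signed incidence numbers $[\tau:\sigma]$.

\begin{definition}
A \emph{weighted cosheaf} $\Fc$ on $X$ consists of an inner product space
$\Fc(\sigma)$, the \emph{stalk}, for each cell $\sigma$, and a linear
\emph{extension map} $\Fc_{\tau\face\sigma}\colon\Fc(\sigma)\to\Fc(\tau)$ for
each $\tau\face\sigma$. We require that $\Fc_{\sigma\face\sigma}$ be the identity
and that
$\Fc_{\rho\face\sigma}=\Fc_{\rho\face\tau}\Fc_{\tau\face\sigma}$ whenever
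$\rho\face\tau\face\sigma$.
\end{definition}

The chain space $C_k(X;\Fc)$ is the orthogonal sum of the stalks over the
$k$-cells. On the stalk of a $d$-cell $\sigma$, the boundary map
$\partial\colon C_d(X;\Fc)\to C_{d-1}(X;\Fc)$ restricts to
$\partial_\sigma=\sum_{\tau}[\tau:\sigma]\Fc_{\tau\face\sigma}$, where $\tau$
runs over the $(d-1)$-faces of $\sigma$. The \emph{up-Laplacian} in degree $d-1$
is
\begin{equation}\label{eq:laplacian}
  L^{d-1}_\Fc=\partial\partial^*
  =\sum_{\dim\sigma=d}\partial_\sigma\partial_\sigma^* .
\end{equation}
Taking adjoints of the structure maps exchanges weighted sheaves with weighted
cosheaves and preserves this operator, so it is enough to treat cosheaves.

% ---------------------------------------------------------------------
\subsection{A Determinant Inequality}\label{sec:det}
% ---------------------------------------------------------------------

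The following elementary fact covers both adding and subtracting a positive
semidefinite matrix of any rank.

\begin{lemma}\label{lem:det}
Let $C\succ0$ and $B\succeq0$, and let $t\in\mathbb R$ satisfy
$1+t\tr(C^{-1}B)>0$. Then $C+tB\succ0$ and
\[
  \det(C+tB)\geq\bigl(1+t\tr(C^{-1}B)\bigr)\det C .
\]
\end{lemma}

\begin{proof}
The eigenvalues $x_j$ of $tC^{-1/2}BC^{-1/2}$ are all nonnegative or all
nonpositive, and their sum is $t\tr(C^{-1}B)>-1$. Hence each exceeds $-1$, so
$C+tB\succ0$. Moreover,
\[
  \frac{\det(C+tB)}{\det C}=\prod_j(1+x_j)\geq1+\sum_jx_j,
\]
by repeated use of $(1+x)(1+y)\geq1+x+y$ for $xy\geq0$.
\end{proof}

% ---------------------------------------------------------------------
\subsection{Comparison with Previous Proofs}\label{sec:prior}
% ---------------------------------------------------------------------

Hansen and Ghrist sample cells according to effective resistance, following
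Spielman and Srivastava~\cite{SS11}. The hard step is delegated to a matrix
Chernoff bound~\cite{Tro12}, which rests on Lieb's concavity theorem. The earlier
bound of Ahlswede and Winter~\cite{AW02} uses the Golden--Thompson inequality
instead. Either route costs a factor of $\log n$.

Batson, Spielman, and Srivastava~\cite{BSS12} removed that factor for summands of
rank one, and de Carli Silva, Harvey, and Sato~\cite{SHS16} did so for arbitrary
rank. The linear bound below is therefore not new, and Hansen and Ghrist quote
it themselves. These two papers are the closest precedents for our proof. From
them we take the plan of adding one summand at a time between two barriers of
slightly different speeds, and of finding that summand by averaging. Their
analysis keeps two resolvent traces bounded. It requires a separate shifting
lemma for each barrier, proved by the Sherman--Morrison--Woodbury formula, and a
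third lemma comparing the resulting expressions in squared resolvents. Here
Lemma~\ref{lem:det} and one vanishing derivative replace all three. In
discussing other potentials, the authors of~\cite{SHS16} leave open whether a
logarithmic one can be made to work; ours is the exponential of a sum of two
such potentials.

Other ingredients have precedents as well. Allen-Zhu, Liao, and
Orecchia~\cite{ALO15} let an optimization problem determine the position of each
barrier. Greedily increasing a determinant is classical in the design of
experiments~\cite{Wyn70}.

Several recent proofs go through partial coloring, including those of Lau, Wang,
and Zhou~\cite{LWZ24} and Vaughn~\cite{Vau26}. Two of them use determinants.
Reis and Rothvoss~\cite[\S7]{RR26} do so within a volume argument from convex
geometry. Friedland~\cite[\S3]{Fri26} minimizes a two-sided log-determinant
barrier with a concave penalty, and obtains information on resolvent traces from
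a first variation, as we do. He then needs a second variation, a nuclear norm
estimate, and a sequence of coloring rounds whose errors are summed. These works
also achieve things that we do not attempt, such as exact linear constraints or
fast algorithms.

What is new here, to our knowledge, is to couple the barriers through one
parameter and to maximize the product of determinants over that parameter before
each step. After this, no bound on the size of either resolvent is required.

% =====================================================================
\section{Sparsification}\label{sec:sparse}
% =====================================================================

% ---------------------------------------------------------------------
\subsection{Sums of Matrices}\label{sec:matrices}
% ---------------------------------------------------------------------

\begin{theorem}\label{thm:matrix}
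Let $B_1,\dots,B_m$ be positive semidefinite $n\times n$ matrices with sum $B$,
and let $0<\epsilon<1$. There are weights $w_i\geq0$, at most
$\lceil6n/\epsilon^2\rceil$ of them nonzero, such that
\[
  (1-\epsilon)B\preceq\sum_iw_iB_i\preceq(1+\epsilon)B .
\]
\end{theorem}

\begin{proof}
Discard the zero summands; if none remain, there is nothing to prove. Since
$0\preceq B_i\preceq B$, each $B_i$ vanishes on $\ker B$ and preserves $\im B$.
Restricting to $\im B$, which does not increase $n$, and replacing $B_i$ by
$B^{-1/2}B_iB^{-1/2}$, we may assume that $B=I$.

Put $\gamma=\epsilon/2$. For a self-adjoint matrix $M$ and a real number $s$,
define
\[
  U=\bigl((1+\gamma)s+1\bigr)I-M,\qquad
  V=M-\bigl((1-\gamma)s-1\bigr)I,\qquad
  D=\det U\,\det V .
\]
Call $(M,s)$ \emph{feasible} if $U\succ0$ and $V\succ0$. The pair $(0,0)$ is
feasible and has $D=1$. We show that from any feasible pair we can reach another,
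with $D$ at least $1/(1-\gamma^2)$ times as large, by changing $s$ and adding to
$M$ a positive multiple of a single $B_i$.

\medskip\noindent\emph{Choosing $s$.}
With $M$ fixed, the feasible values of $s$ form the nonempty bounded interval
\[
  \frac{\lambda_{\max}(M)-1}{1+\gamma}<s<\frac{\lambda_{\min}(M)+1}{1-\gamma}.
\]
The polynomial $s\mapsto D$ is positive on this interval and zero at both ends.
Move $s$ to a point of the interval where $D$ is largest. There the derivative
of $\log D$ vanishes, that is,
\begin{equation}\label{eq:balance}
  (1+\gamma)\tr U^{-1}=(1-\gamma)\tr V^{-1}.
\end{equation}

\medskip\noindent\emph{Choosing a summand.}
Because $\sum_iB_i=I$, equation~\eqref{eq:balance} says that the positive numbers
\[
  a_i=(1+\gamma)\tr(U^{-1}B_i),\qquad b_i=(1-\gamma)\tr(V^{-1}B_i)
\]
satisfy $\sum_ia_i=\sum_ib_i$. Choose $i$ with $b_i\geq a_i$, and let
$t=\gamma/a_i$. Then
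\[
  1-t\tr(U^{-1}B_i)=1-\frac{\gamma}{1+\gamma}=\frac1{1+\gamma},
  \qquad
  1+t\tr(V^{-1}B_i)\geq1+\frac{\gamma}{1-\gamma}=\frac1{1-\gamma}.
\]
Adding $tB_i$ to $M$ turns $U$ into $U-tB_i$ and $V$ into $V+tB_i$. By
Lemma~\ref{lem:det}, both remain positive definite, and $D$ is multiplied by at
least $1/(1-\gamma^2)$, as claimed.

\medskip\noindent\emph{Conclusion.}
Starting from $(0,0)$, take $N=\lceil6n/\epsilon^2\rceil$ such steps. We reach a
feasible pair $(M,s)$ in which $M$ is a nonnegative combination of at most $N$ of
the $B_i$, and
\[
  D\geq(1-\gamma^2)^{-N}\geq e^{\gamma^2N}\geq e^{3n/2}>2^{2n}.
\]
On the other hand, $U+V=2(1+\gamma s)I$. In an eigenbasis of $M$, the matrices
$U$ and $V$ are diagonal, and corresponding diagonal entries are positive with
mean $1+\gamma s$. Thus $1+\gamma s>0$, and the arithmetic--geometric mean
inequality gives $D\leq(1+\gamma s)^{2n}$. Comparing the two bounds yields
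$\gamma s>1$. Feasibility now implies
\[
  (1-2\gamma)sI\prec\bigl((1-\gamma)s-1\bigr)I\prec M
  \prec\bigl((1+\gamma)s+1\bigr)I\prec(1+2\gamma)sI .
\]
Since $s>0$ and $2\gamma=\epsilon$, the matrix $M/s$ is the required sum.
\end{proof}

% ---------------------------------------------------------------------
\subsection{Cellular Cosheaves}\label{sec:main}
% ---------------------------------------------------------------------

It remains to absorb the weights into the extension maps, which we do as
in~\cite{HG19}.

\begin{theorem}\label{thm:main}
Let $\Fc$ be a weighted cosheaf on a regular cell complex $X$ of dimension $d$,
let $n=\dim C_{d-1}(X;\Fc)$, and let $\epsilon>0$. Then $X$ has a subcomplex $X'$,
containing the $(d-1)$-skeleton and at most $\lceil6n/\epsilon^2\rceil$ cells of
dimension $d$, which carries a weighted cosheaf $\Fc'$ satisfying
\[
  (1-\epsilon)L^{d-1}_\Fc\preceq L^{d-1}_{\Fc'}\preceq(1+\epsilon)L^{d-1}_\Fc .
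\]
\end{theorem}

\begin{proof}
If $\epsilon<1$, apply Theorem~\ref{thm:matrix} to the
sum~\eqref{eq:laplacian} to obtain weights $w_\sigma$. If $\epsilon\geq1$, set
every $w_\sigma=0$. In both cases
$\sum_\sigma w_\sigma\partial_\sigma\partial_\sigma^*$ lies between
$(1-\epsilon)L^{d-1}_\Fc$ and $(1+\epsilon)L^{d-1}_\Fc$.

Let $X'$ consist of the $(d-1)$-skeleton and the $d$-cells with $w_\sigma>0$.
Give $\Fc'$ the same stalks, inner products, and maps as $\Fc$ on these cells,
except that
\[
  \Fc'_{\tau\face\sigma}=\sqrt{w_\sigma}\,\Fc_{\tau\face\sigma}
\]
for each retained $d$-cell $\sigma$ and each proper face $\tau$ of $\sigma$. For
$\rho\face\tau\face\sigma$ with $\tau\neq\sigma$, this multiplies both sides of
the composition law by $\sqrt{w_\sigma}$. The remaining instances of the law are
trivial or unchanged, so $\Fc'$ is a cosheaf. Its boundary map on the stalk of
$\sigma$ is $\sqrt{w_\sigma}\,\partial_\sigma$, and therefore
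$L^{d-1}_{\Fc'}=\sum_\sigma w_\sigma\partial_\sigma\partial_\sigma^*$.
\end{proof}

For every $\epsilon>0$, the construction retains at most $7n/\epsilon^2$ cells of
dimension $d$. Theorem~\ref{thm:main} thus contains the theorem
of~\cite[\S6.1]{HG19}, under the same hypotheses and without the factor $\log n$.

% =====================================================================
\section{Closing Questions}\label{sec:questions}
% =====================================================================

% ---------------------------------------------------------------------
\subsection{The Constant}
% ---------------------------------------------------------------------

For small $\epsilon$, the resolvent method of~\cite{BSS12,SHS16} uses about
$4n/\epsilon^2$ summands, where we use $6n/\epsilon^2$. Our final upper bound on
$D$ is exact only when all the eigenvalues of $M$ equal $s$. Can an equally short
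argument take their spread into account and reach the constant $4$?

% ---------------------------------------------------------------------
\subsection{Computation}
% ---------------------------------------------------------------------

Each step of the proof maximizes a concave function of one variable, $\log D$,
and then compares two traces for each cell. We have not analyzed the numerical
precision or running time this requires. Can many cells be added at once, so
that the determinant argument competes in speed with sampling?

\end{document}
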